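\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Linear Cusp and Exact Field Laws for the Dielectric Susceptibility of Cold Glasses with Quadrupolar Nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the resonant dielectric susceptibility of tunnelling systems with a nuclear quadrupole depends on a magnetic field. Perturbation theory has suggested a $B^2$ law at small fields and a $1/B$ law at large fields. After the disorder average, avoided level crossings give larger terms. For every half-integer spin $I\geq 3/2$ and generic electric field gradients, the susceptibility rises as $|B|$. We obtain the slope exactly, as a sum of complete elliptic integrals, at any positive temperature and any quadrupole strength. For integer spin the linear term is generically absent. When the gradients in the two wells differ little, we find the leading correction in closed form, including the range where the Zeeman and quadrupole energies are comparable. At large fields the same formula holds for any pair of gradients. It gives the height and the thermal decay of a plateau previously known from numerical work and estimates.
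\end{abstract}

\maketitle

\section{Introduction}

The low-temperature dielectric response of a glass is usually attributed to two-level systems (TLS), groups of atoms that tunnel between two configurations \cite{TLS}. The standard model contains no coupling to a magnetic field. Nevertheless, the permittivity and the polarization echoes of several glasses depend on the field below about $100$ mK \cite{Str98,Lud02}.

Some explanations let the field act on the orbital motion \cite{Ket99,Jug09}. W\"urger, Fleischmann and Enss \cite{Wue02} proposed instead that a tunnelling nucleus sees different electric field gradients (EFG) in the two wells. The isotope effect in the echoes of glycerol supports this mechanism \cite{Nag04}. Parshin showed that Kramers degeneracy gives half-integer spins a special role in the echo at weak fields \cite{Par04}.

Less is known about the static susceptibility of this model. Bodea and W\"urger found a very small field effect from TLS with thermal splittings \cite{Bod04}. Polishchuk et al.\ studied the problem numerically \cite{Pol05}, and Burin et al.\ treated temperatures below the quadrupole energy \cite{Bur06}. Akbari, Bodea and Langari \cite{Akb07} expanded the levels to second order and reported a $B^2$ law at small fields and a $1/B$ law at large fields. Their method did not reach the intermediate range.

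The closest earlier work is that of Sereda, Polishchuk and Burin \cite{Ser07}. They recognized that TLS with small splittings give a correction of order (quadrupole energy)$/T$. They evaluated it exactly at zero field and high temperature for axial EFG of equal strength. In a field they found numerically a rise, a plateau and a final decay. They attributed the rise to the lifting of degeneracies, including Kramers degeneracy, and estimated the plateau from tunnelling with a nuclear spin flip. These physical mechanisms are theirs. To our knowledge, neither the small-field law nor exact coefficients at nonzero field have been derived.

Here we derive them. Section II defines the model. In Section III we express the averaged susceptibility through the slopes of the energy levels. This leads to the linear small-field law, Eq.~(\ref{cusp}), the law for intermediate fields, Eq.~(\ref{allB}), and the large-field law, Eq.~(\ref{large}). The section ends with the high-temperature limit and a discussion. Appendix A proves the estimates that control the remainders. Appendix B solves the four-level problem that fixes the small-field slope.

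\section{Tunnelling system with a quadrupolar nucleus}

We write the asymmetry as $\Delta=2\delta$ and the tunnelling amplitude as $\Delta_0=2t$. With the projectors $\Pi_{L,R}=(1\pm\sigma_z)/2$ on the two wells, the Hamiltonian is \cite{Wue02,Akb07}
\begin{equation}
H=\delta\sigma_z+t\sigma_x+\Pi_LH_L+\Pi_RH_R,\qquad
H_{L,R}=V_{L,R}+\e_zZ .
\label{H}
\end{equation}
Here $Z=-\mathbf e_B\cdot\mathbf I$, and $\mathbf e_B$ is the direction of the field. By time reversal we may take $\e_z=|g_N\mu_NB|$. In its own principal axes, each quadrupole term is
\begin{equation}
V=\e_q\left[3I_1^2+\eta(I_2^2-I_3^2)-\mathbf I^2\right].
\label{V}
\end{equation}
The axes, $\e_q$ and $\eta$ may all differ between the wells. An electric field $F$ adds $pF\sigma_z$.

The TLS are distributed with the standard measure $P_0\,d\Delta\,d\Delta_0/\Delta_0$, for all real $\Delta$ and $0<t<t_{\max}$. All limits below are taken at fixed $t_{\max}$ and fixed finite $\beta=1/k_BT$.

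\section{Static dielectric susceptibility}

Let $E_j(\delta)$ be the analytic eigenvalue branches of $H$. Let $\rho_j$ be their Gibbs weights and $v_j=E_j'=\langle j|\sigma_z|j\rangle$ their slopes. The equilibrium susceptibility of one TLS is $p^2$ times
\begin{equation}
-\partial_\delta\langle\sigma_z\rangle
=-\sum_j\rho_jE_j''+\beta\Big(\sum_j\rho_jv_j^2-\langle\sigma_z\rangle^2\Big).
\label{split}
\end{equation}
The left side integrates over $\delta$ to $2$. The averaged equilibrium susceptibility is therefore independent of the magnetic field.

When relaxation is slow compared with the measuring frequency, only the first term on the right is observed. We call the average of this resonant part $\chi$, and its value without nuclei $\chi_{\rm TLS}$. With $\chi_0=2P_0p^2$, Eq.~(\ref{split}) gives
\begin{equation}
\chi=\chi_0\int_0^{t_{\max}}\frac{dt}{t}\,\big[S(t)+\beta N(t)\big],
\label{chi}
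\end{equation}
where
\begin{equation}
S=2-\beta\int d\delta\,(1-\langle\sigma_z\rangle^2),\qquad
N=\int d\delta\,G,\qquad G=\sum_j\rho_j(1-v_j^2).
\end{equation}

We need three estimates, proved in Appendix A. The first two hold for $\delta\sigma_z$ plus any $\delta$-independent Hermitian matrix. Their constants $C$ depend only on the dimension, on $\beta$, and on bounds for the matrices.

(i) For two such Hamiltonians,
\begin{equation}
|N-\tilde N|\leq C\|H-\tilde H\|.
\label{lip}
\end{equation}
Comparison with $t=0$ gives $0\leq N\leq Ct$. Also $G\leq C/(1+\delta^2)$.

(ii) Let the distinct levels of $H_0$ have projectors $Q_k$ and multiplicities $\nu_k$. Let $\gamma(\delta)$ be their smallest spacing, capped at $1$ in some fixed energy unit. For $H_0+\e H'$ with $\e\|H'\|\leq\gamma/4$, and for all but finitely many $\delta$,
\begin{equation}
|G_\e-G_0-\e G_1|\leq\frac{C\e^2}{\gamma^2(1+\delta^2)} .
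\label{clus}
\end{equation}
With $c_k=\Tr\,Q_kH'$, the linear term is
\begin{equation}
G_1=-\sum_k\rho_k\Big[\beta(1-v_k^2)\Big(c_k-\nu_k\sum_l\rho_lc_l\Big)+2v_k\,\partial_\delta c_k\Big].
\label{G1}
\end{equation}

(iii) $S$ is smooth in $t$, $H_L$ and $H_R$, and vanishes at $t=0$. Hence a perturbation of size $\e$ that leaves $S$ unchanged in first order changes $\int S\,dt/t$ by $O(\e^2)$.

All nonanalytic behaviour thus comes from $N$, near level crossings. To describe a crossing, define
\begin{equation}
W(X,Y,\Gamma)=\int d\xi\sum_j(1-v_j^2)
\quad\text{for the matrix}\quad
\begin{pmatrix}X+\xi&\Gamma\\ \Gamma^\dagger&Y-\xi\end{pmatrix},
\label{W}
\end{equation}
with slopes taken with respect to $\xi$. The function $W$ is homogeneous of degree one and is unchanged by scalar shifts of $X$ or $Y$. For $1\times1$ blocks, $W=2\pi|\Gamma|$.

Suppose that at $\delta=\delta_c+\e\xi$ an isolated group of levels is described, up to a constant and $O(\e^2)$, by $\e$ times this matrix with $\xi$ replaced by $w\xi$. On this group $\sigma_z$ tends to $\mathrm{diag}(w,-w)$. For all but finitely many $\xi$, the latter is scalar on each eigenspace of the limiting matrix. The slopes therefore converge, and
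\begin{equation}
\int d\xi\,\lim_{\e\to0}\sum_j(w^2-v_j^2)=|w|\,W(X,Y,\Gamma).
\label{rule}
\end{equation}

For $\nu\times\nu$ blocks we also define
\begin{equation}
K(X,Y)=\int_0^\infty\frac{d\tau}{\tau}\big[W(X,Y,\tau\mathbf 1)-2\pi\nu\tau\big].
\label{Kdef}
\end{equation}
For $\nu=2$ write $X=\mathbf a\cdot\mathbf s$ and $Y=\mathbf b\cdot\mathbf s$, with Pauli matrices $\mathbf s$. Put $\mathbf h=(\mathbf a+\mathbf b)/2$ and $\mathbf g=(\mathbf a-\mathbf b)/2$. Let $h_\parallel$ and $h_\perp\geq0$ be the components of $\mathbf h$ along and across $\mathbf g$. Appendix B shows that $K$ is the complete elliptic integral
\begin{equation}
K(\mathbf a,\mathbf b)=\frac{4\pi h_\perp}{g}\int_0^{\pi/2}d\varphi
\left[\re\sqrt{g^2+(h_\perp+ih_\parallel\sin\varphi)^2}-h_\perp\right].
\label{K}
\end{equation}
Since $2(\re\sqrt z)^2=|z|+\re z$, adding $g^2$ under the root increases its real part. Hence $K>0$ when $\mathbf a\times\mathbf b\neq0$, and $K=0$ otherwise.

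\subsection{Small magnetic field}

Let $e^L_m$ and $e^R_n$ be the distinct levels of $V_L$ and $V_R$, with projectors $Q^L_m$ and $Q^R_n$. Let $U_{mn}$ be the overlap matrix between the two eigenspaces. We assume that
\begin{itemize}
\item[(a)] every level has multiplicity $\nu$, where $\nu=2$ for half-integer $I$ and $\nu=1$ for integer $I$;
\item[(b)] no $U_{mn}$ vanishes.
\end{itemize}
For half-integer $I$, (a) holds for every nonzero EFG. Indeed, on the states $I_1=I,I-2,\dots$ the matrix (\ref{V}) is either irreducible tridiagonal or diagonal with distinct entries, and the other states are their time-reversed partners. Condition (b) holds for almost every relative orientation, because $\Tr\,Q^L_mQ^R_n$ is analytic in the rotation and has mean $\nu^2/(2I+1)$.

Time reversal gives $U_{mn}=u_{mn}\hat U_{mn}$, with $u_{mn}>0$ and $\hat U_{mn}$ unitary. It also makes $S$ even in $\e=\e_z$, and gives $\Tr\,Q_kZ=0$. So $S$ contributes $O(\e^2)$, $G_1=0$, and (i) and (ii) give
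\begin{equation}
|G_\e-G_0|\leq\frac{C\min(1,\e^2/\gamma^2)}{1+\delta^2}.
\label{dom}
\end{equation}

At $t=B=0$, left and right levels cross in pairs at $\delta_{mn}=(e^R_n-e^L_m)/2$. Near such a point their splitting is $2[(\delta-\delta_{mn})^2+t^2u_{mn}^2]^{1/2}$, up to terms quadratic in $t$ and $\delta-\delta_{mn}$. There are therefore $c,t_0>0$ such that, for $t\leq t_0$,
\begin{equation}
\gamma^2\geq c\min\big\{1,\;t^2+\min_{mn}(\delta-\delta_{mn})^2\big\}.
\label{gap}
\end{equation}
We treat $t>t_0$ and $t<t_0$ in turn.

\subsubsection{Large tunnelling amplitudes}

We first show that at $B=0$ levels cross for only finitely many $t$. Let $\mathcal F(E,\delta,t)$ be the monic polynomial in $E$ with $\mathcal F^\nu=\det(E-H)$. Its power sums are $\Tr H^l/\nu$, so it is also polynomial in $\delta$ and $t^2$. A crossing solves $\mathcal F=\partial_E\mathcal F=\partial_\delta\mathcal F=0$. The set of complex $t$ for which these equations have a complex solution is the projection of an algebraic set. It is therefore finite or has finite complement, and it suffices to exclude small $t>0$.

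At $t=0$ the matrix $H$ is normal even for complex $\delta$, so tunnelling moves its eigenvalues by at most $t$. A multiple root of $\mathcal F$ thus requires $(E,\delta)$ to lie within $O(t)$ of one of the crossings at $t=0$. Each of these is a nondegenerate critical point of
\[
\mathcal F|_{t=0}=\prod_m(E-\delta-e^L_m)\prod_n(E+\delta-e^R_n).
\]
By the implicit function theorem there is exactly one critical point nearby, displaced by $O(t^2)$. By the splitting given above, $\mathcal F$ there equals a nonzero multiple of $t^2u_{mn}^2$, plus $O(t^4)$. This is nonzero for small $t>0$, as required.

For every nonexceptional $t$, the gap $\gamma$ is bounded below on the real $\delta$ axis. Equation (\ref{dom}) then gives $(N_\e-N_0)/\e\to0$. By (\ref{lip}) this quotient is bounded uniformly in $t$. Dominated convergence shows that the range $t>t_0$ contributes $o(\e)$ to $\chi(B)-\chi(0)$.

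\subsubsection{Small tunnelling amplitudes}

Put $t=\e\tau$. The bound $N\leq Ct$ and Eqs.~(\ref{dom}) and (\ref{gap}) give
\begin{equation}
|N_\e-N_0|/\e\leq C\min(\tau,1/\tau),
\label{domtau}
\end{equation}
which is integrable with the measure $d\tau/\tau$. It remains to find the limit at fixed $\tau$.

Near $\delta=\delta_{mn}+\e\xi$, Eq.~(\ref{rule}) applies with $w=1$ and $\Gamma=\tau U_{mn}$. The diagonal blocks are the restrictions $Z^L_m$ and $Z^R_n$ of $Z$ to the two eigenspaces. The Gibbs weight of each crossing state tends to
\begin{equation}
\rho_{mn}=\frac{f^L_mf^R_n}{f^L_m+f^R_n},\qquad
f^{L}_m=\frac{e^{-\beta e^{L}_m}}{\Tr\,e^{-\beta V_{L}}},\qquad
f^{R}_n=\frac{e^{-\beta e^{R}_n}}{\Tr\,e^{-\beta V_{R}}}.
\label{rho}
\end{equation}
Equation (\ref{dom}) bounds the integrand by $C\min(1,\xi^{-2})$. Values of $\delta$ away from the crossings contribute $O(\e^2)$. Hence
\[
\frac{N_\e-N_0}{\e}\to\sum_{mn}\rho_{mn}\left[W(Z^L_m,Z^R_n,\tau U_{mn})-2\pi\nu\tau u_{mn}\right].
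\]

For integer spin every bracket vanishes, and $\chi(B)-\chi(0)=o(B)$. For half-integer spin define the Zeeman vectors of the doublets by
\[
Z^L_m=\mathbf a_m\cdot\mathbf s,\qquad
\hat U_{mn}Z^R_n\hat U_{mn}^\dagger=\mathbf b_{mn}\cdot\mathbf s .
\]
The factor $u_{mn}$ drops out of the integral over $d\tau/\tau$. We arrive at the main result,
\begin{equation}
\boxed{\;\chi(B)-\chi(0)=\chi_0\,\frac{|g_N\mu_NB|}{k_BT}\sum_{mn}\rho_{mn}\,K(\mathbf a_m,\mathbf b_{mn})+o(B)\;}
\label{cusp}
\end{equation}
with $K$ given by Eq.~(\ref{K}). No term in the sum is negative.

For $I\geq3/2$ the sum is generically positive. To see this, take axial EFG with different axes that satisfy (b), and consider the doublets $I_1=\pm1/2$. Their vectors $\mathbf a$ and $\mathbf b$ are invertible linear functions of $\mathbf e_B$. Each has squared length $[\cos^2\alpha+(I+\frac12)^2\sin^2\alpha]/4$, where $\alpha$ is the angle between the field and the respective axis. If they were collinear for all $\mathbf e_B$, the two linear maps would be proportional, and the axes would coincide. Thus the commutator
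\[
[\,Q^L_mZQ^L_m,\;Q^L_mQ^R_nZQ^R_nQ^L_m\,]
\]
does not vanish identically. It is real analytic in $\mathbf e_B$ and in the two nonzero EFG tensors, which range over a connected set. It is therefore nonzero almost everywhere, and so is the slope.

The dominating bounds are uniform in $\mathbf e_B$ and on compact sets of EFG obeying (a) and (b). Equation (\ref{cusp}) may thus be averaged over these variables, and the cusp survives.

\subsection{Intermediate and large magnetic field}

Now consider
\begin{equation}
H_{L,R}=A+\e(M\pm D),\qquad\e\to0^+ .
\label{AMD}
\end{equation}
Let $A$ have distinct levels $e_1<e_2<\dots$, spanning less than $2t_{\max}$, with weights $f_m=e^{-\beta e_m}/\Tr\,e^{-\beta A}$. Let $M_{mn}$ and $D_{mn}$ be the blocks between its eigenspaces. We assume that each $D_{mm}$ is scalar. This holds if $A$ is nondegenerate. It also holds if its levels are Kramers doublets and $D$ is a quadrupole operator.

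Put $r=(\delta^2+t^2)^{1/2}$, $w=\delta/r$ and $u=t/r$. At $\e=0$ the levels are $e_m\pm r$, with slopes $\pm w$. Thus $N_0=\pi t$ and $\chi=\chi_{\rm TLS}$.

The regular first-order terms vanish. For $D=0$ the spin decouples, and exchanging the wells shows that $S$ is even in $D$. So $S$ contributes $O(\e^2)$. In Eq.~(\ref{G1}) all the factors $1-v_k^2$ are equal, and $c_k=\Tr M_{mm}\pm w\,\Tr D_{mm}$. This gives
\begin{equation}
G_1=-2w\,\partial_\delta w\sum_mf_m\Tr D_{mm},\qquad\int G_1\,d\delta=0.
\label{G1zero}
\end{equation}

The level $e_m+r$ crosses $e_n-r$ where $2r=e_n-e_m$. For $2t<e_n-e_m$ there are two such points, and both crossings are transversal. The weight of each state there is $f_mf_n/(f_m+f_n)$. Equation (\ref{rule}) applies with $X=M_{mm}$ and $Y=M_{nn}$, up to scalars, and $\Gamma=uD_{mn}$. As before, (ii) supplies the bound $C\min(1,\xi^{-2})$. For all but finitely many $t$ we obtain
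\begin{equation}
\frac{N_\e-N_0}{\e}\to\sum_{e_n-e_m>2t}\frac{2f_mf_n}{f_m+f_n}\sqrt{1-u^2}\;W(M_{mm},M_{nn},uD_{mn}),
\qquad u=\frac{2t}{e_n-e_m}.
\label{pointwise}
\end{equation}
By (\ref{lip}), this limit can be integrated over $t>t_0$ for any $t_0>0$.

To bound the range $t<t_0$, we apply in each well a unitary $1+O(\e)$ that removes the off-diagonal blocks of $H_{L,R}$ in first order. This leaves $\sigma_z$ unchanged. Up to an error $O(\e t+\e^2)$, it turns $H$ into a Hamiltonian (\ref{H}) whose wells have the commuting blocks $e_m+\e(M_{mm}\pm D_{mm})$. The latter is a direct sum of ordinary TLS with energies and asymmetries shifted by $O(\e)$. Shifting $\delta$ in each term shows that it has $N=\pi t[1+O(\e)]$. Estimate (i) now gives
\[
|N_\e-N_0|\leq C\big[\e t+\min(t,\e^2)\big].
\]
The range $t<t_0$ thus contributes at most $C\e t_0+O(\e^2|\ln\e|)$. Letting $\e\to0$ and then $t_0\to0$, we find
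\begin{equation}
\chi-\chi_{\rm TLS}=2\e\chi_0\beta\sum_{m<n}\frac{f_mf_n}{f_m+f_n}
\int_0^1\frac{du}{u}\sqrt{1-u^2}\;W(M_{mm},M_{nn},uD_{mn})+o(\e).
\label{master}
\end{equation}

For nondegenerate $A$, the integral equals $\pi^2|D_{mn}|/2$. Since $2\e D=V_L-V_R$,
\begin{equation}
\boxed{\;\chi-\chi_{\rm TLS}=\frac{\pi^2\chi_0}{2k_BT}\sum_{m<n}\frac{f_mf_n}{f_m+f_n}\,
\big|\langle m|V_L-V_R|n\rangle\big|+o(\e).\;}
\label{allB}
\end{equation}
With $A=\e_zZ+(V_L+V_R)/2$ and $M=0$, this is the leading correction for a small mismatch of the wells. The ratios of the Zeeman, quadrupole and thermal energies are arbitrary.

For a large field we take $A=\e_zZ$ and treat both $V_L$ and $V_R$ as the perturbation. Their relative size and orientation are then arbitrary. Choose the $z$ axis along the field and write $(V_L-V_R)/2=\sum d_{ij}I_iI_j$, with $d_{ij}$ symmetric and traceless. Define
\[
q_1=\sqrt{d_{xz}^2+d_{yz}^2},\qquad
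q_2=\sqrt{\tfrac14(d_{xx}-d_{yy})^2+d_{xy}^2},\qquad
\alpha_m=\sqrt{I(I+1)-m(m+1)} .
\]
The elements of $(V_L-V_R)/2$ from $I_z=m$ to $m+1$ and to $m+2$ have moduli $q_1|m+\frac12|\alpha_m$ and $q_2\alpha_m\alpha_{m+1}/2$. With $x=\beta\e_z$, Eq.~(\ref{allB}) becomes
\begin{equation}
\chi-\chi_{\rm TLS}=\frac{\pi^2\chi_0\beta}{\sum_me^{mx}}
\left[q_1\sum_{m=-I}^{I-1}\frac{|m+\frac12|\,\alpha_m\,e^{(m+1/2)x}}{2\cosh(x/2)}
+q_2\sum_{m=-I}^{I-2}\frac{\alpha_m\alpha_{m+1}\,e^{(m+1)x}}{4\cosh x}\right]+o(\e_q).
\label{large}
\end{equation}
The leading terms for the two smallest spins are
\begin{align}
\chi-\chi_{\rm TLS}&\simeq\frac{\pi^2\chi_0\beta}{2}\,\frac{\sqrt2\,q_1+q_2/\cosh x}{1+2\cosh x}&&(I=1),\\
\chi-\chi_{\rm TLS}&\simeq\frac{\sqrt3\,\pi^2\chi_0\beta}{4}\left[\frac{q_1}{\cosh^2(x/2)}+\frac{q_2}{\cosh^2x}\right]&&(I=3/2).
\end{align}
They are independent of the field for $x\ll1$ and decay exponentially for $x\gg1$.

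\subsection{Thermal expansion}

If both nuclear energies are small compared with $k_BT$, no assumption on the mismatch or on $\e_z/\e_q$ is needed. Put $H_L=\e X$ and $H_R=\e Y$, which is Eq.~(\ref{AMD}) with $A=0$. The treatment of $S$ and Eq.~(\ref{G1zero}) did not use the assumption on $D_{mm}$. Now $\gamma=\min(1,2r)$, so (i) and (ii) again give Eq.~(\ref{domtau}).

For $t=\e\tau$ and $\delta=\e\xi$, the Hamiltonian is exactly $\e$ times the matrix in Eq.~(\ref{W}). All the weights tend to $1/(4I+2)$. Dominated convergence in $\xi$ and then in $\tau$ gives
\begin{equation}
\chi-\chi_{\rm TLS}=\frac{\chi_0\beta}{2(2I+1)}\,K(H_L,H_R)+o(\e).
\label{highT}
\end{equation}

Consider the geometry of Refs.~\onlinecite{Pol05,Akb07}, in which the two EFG share the axis $\mathbf e_3$ and are rotated about it by $\theta$. Let the field lie along $\mathbf e_3$. For $I=1$ and $I=3/2$, the matrices $H_{L,R}$ then split into blocks of size at most two. Each $2\times2$ block contributes Eq.~(\ref{K}), with
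\[
\mathbf a=(\mu_L,0,\zeta_L),\qquad\mathbf b=(\mu_R\cos2\theta,\;\mu_R\sin2\theta,\;\zeta_R).
\]
For $I=1$ there is one such block, with $\mu=(3-\eta)\e_q/2$ and $\zeta=-\e_z$. For $I=3/2$ there are two, with $\mu=\sqrt3(3-\eta)\e_q/2$ and $\zeta=-\e_z\pm3(1+\eta)\e_q/2$. This gives the whole crossover for arbitrary $\theta$ and unequal EFG. For equal principal values $h_\parallel=0$, and each block gives
\begin{equation}
K=2\pi^2|\mu\sin\theta|\left[1+\sqrt{\frac{\zeta^2+\mu^2}{\zeta^2+\mu^2\cos^2\theta}}\;\right]^{-1}.
\label{Kequal}
\end{equation}

There are two checks. For $\e_z\gg|\e_q|$, Eqs.~(\ref{highT}) and (\ref{Kequal}) agree with Eq.~(\ref{large}) at $x\to0$, which was derived without Appendix B. For $I=1$, $\eta=0$, $B=0$ and $p=1/2$, they give
\[
\chi-\chi_{\rm TLS}\simeq P_0\beta\,|3\e_q|\,\frac{\pi^2}{12}\,\frac{|\cos\theta|\,(1-|\cos\theta|)}{|\sin\theta|}.
\]
This is Eq.~(31) of Ref.~\onlinecite{Ser07}. The exact result of that paper is thus the case $|\mathbf a|=|\mathbf b|$ of Eq.~(\ref{K}). The cusp requires the general case, because the doublets in the two wells have different Zeeman splittings.

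\subsection{Discussion of the field dependence}

The $B^2$ and $1/B$ laws of Ref.~\onlinecite{Akb07} come from expanding the levels at fixed $\Delta$ and $\Delta_0$. The disorder average, however, passes through crossings where that expansion fails. For half-integer spin, the crossings give a term of first order in $|B|$ at small fields. For any quadrupolar spin, they give a term of first order in the quadrupole coupling at large fields. Both dominate the second-order terms.

The slope in Eq.~(\ref{cusp}) does not contain the sizes $u_{mn}$ of the overlaps. It therefore stays finite when the mismatch of the wells is small. What shrinks is the width of the cusp. To see this, use Eq.~(\ref{master}) with $A=(V_L+V_R)/2$ and $\e M=\e_zZ$. By homogeneity, the leading correction is $\|V_L-V_R\|$ times a function of $\e_z/\|V_L-V_R\|$. The width is thus set by the mismatch, which may be much smaller than the quadrupole splitting.

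As an example, take $I=3/2$, axial EFG and $k_BT\gg|\e_q|$, so that $\rho_{mn}=1/8$. Let the angle between the two axes tend to zero in the slope. Only the two crossings between unlike doublets then contribute. If $\alpha$ is the angle between field and axis, both have, up to a common rotation and an exchange of the vectors,
\[
\mathbf a=(0,0,\tfrac32\cos\alpha),\qquad\mathbf b=(\sin\alpha,0,\tfrac12\cos\alpha).
\]
At $\cos^2\alpha=1/3$, Eq.~(\ref{K}) gives $K=\pi^2(\sqrt6-2)$. For $k_BT\ll t_{\max}$ the standard model has $d\chi_{\rm TLS}/d\ln T=-2\chi_0$, so
\begin{equation}
\frac{\chi(B)-\chi(0)}{|d\chi_{\rm TLS}/d\ln T|}\simeq\frac{\pi^2(\sqrt6-2)}{8}\,\frac{\e_z}{k_BT}\approx0.55\,\frac{\e_z}{k_BT}.
\end{equation}
The TLS density, the dipole moment and the quadrupole constant have all cancelled.

For $^{11}$B at $10$ mT and $20$ mK, this ratio is about $2\times10^{-4}$. That is far below the anomalies of order ten percent of the TLS susceptibility discussed in Ref.~\onlinecite{Akb07}, and we do not claim to explain them.

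The results concern the zero-frequency linear response of independent TLS with one nucleus each. The cusp comes from effective tunnel splittings of order $\e_z$. We expect it to be rounded when $\e_z$ falls to the scale of the measuring frequency, the level widths, or a lower cutoff on $\Delta_0$. For integer spin we have excluded a linear term under (a) and (b), but have not determined the leading one.

\section{Summary}

In the nuclear quadrupole model, the leading field dependence of the averaged resonant susceptibility comes from avoided crossings. For half-integer spin it begins with a linear cusp, whose slope is given exactly by Eqs.~(\ref{K}) and (\ref{cusp}). Equation (\ref{allB}) covers intermediate fields at small mismatch, and Eq.~(\ref{large}) covers large fields at any mismatch. Since the cusp is generically absent for integer spin, comparing the two kinds of nuclei would test the model.

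\appendix

\section{Proof of the estimates}

\emph{Large asymmetry.} For $\delta\to+\infty$ the levels form two groups, near $\pm\delta$. Let $\mathcal R=(H-z)^{-1}$, with $z$ on a contour around some levels of the lower group. The left-well row of $(H-z)\mathcal R=1$ gives $\|\Pi_L\mathcal R\|\leq C(1+\|\mathcal R\|)/\delta$, and the same bound holds for $\mathcal R\Pi_L$. The spectral projector $Q$ of these levels therefore obeys
\begin{equation}
\|\Pi_LQ\|,\ \|Q\Pi_L\|\leq C/\delta,\qquad Q(1+\sigma_z)Q=2Q\Pi_LQ=O(\delta^{-2}).
\label{tail}
\end{equation}
This also holds under complex perturbations that keep the spectrum away from the contour. The upper group and $\delta\to-\infty$ are treated in the same way. Applying (\ref{tail}) to a whole group gives $1-v_j^2\leq C/(1+\delta^2)$.

\emph{Estimate (i).} Here we label the eigenvalues in increasing order, and put $\Lambda=\|H-\tilde H\|$. Weyl's inequality gives $|E_j-\tilde E_j|\leq\Lambda$, and hence $|\rho_j-\tilde\rho_j|\leq2\beta\Lambda$. Write
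\[
N-\tilde N=\sum_j\int(\rho_j-\tilde\rho_j)(1-\tilde v_j^2)\,d\delta
+\sum_j\int\rho_j(v_j+\tilde v_j)\,\partial_\delta(\tilde E_j-E_j)\,d\delta .
\]
The first sum is at most $C\Lambda$. After integration by parts, each term of the second is at most $\Lambda$ times the sum of $4$ and the total variation of $\rho_j(v_j+\tilde v_j)$. We bound the variation of each factor.

The slope $v_j$ is a semialgebraic function of $\delta$ and the matrix elements. In a semialgebraic family of functions of one variable, the number of intervals of continuity and monotonicity is uniformly bounded \cite{vdD}. Since $|v_j|\leq1$, its variation is bounded by a constant depending only on the dimension.

For the weights, $\rho_j'=-\beta\rho_j\sum_l\rho_l(v_j-v_l)$ is bounded. At large $|\delta|$, terms within one group are $O(\delta^{-2})$, and terms between groups are exponentially small. So $\rho_j$ also has uniformly bounded variation, and (\ref{lip}) follows.

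\emph{Estimate (ii).} Away from crossings, $Q_k\sigma_zQ_k=v_kQ_k$. Expand the resolvent on a circle of radius $\gamma/2$ about the $k$th level \cite{Kato}. The term of order $l$ in the perturbed projector $Q_k(\e)$ is $O(\e^l/\gamma^l)$. For the states $j$ that split from this level, $E_j-E_k=O(\e)$ and $v_j-v_k=O(\e/\gamma)$. Their sums are traces with $Q_k(\e)$, so
\[
\sum_j(E_j-E_k)=\e c_k+O(\e^2/\gamma),\qquad
\sum_j(v_j-v_k)=\e\,\partial_\delta c_k+O(\e^2/\gamma^2).
\]
Now expand $G$ as a smooth function of the $E_j$ and $v_j$. The linear terms contain only these sums and give Eq.~(\ref{G1}). The remainder is $O(\e^2/\gamma^2)$.

At large $|\delta|$, apply the same expansion to $Q_k(\e)(1\pm\sigma_z)Q_k(\e)$. By (\ref{tail}) and Cauchy's estimates, each bound on the slopes gains a factor $\delta^{-2}$, as does $1-v_k^2$. This proves (\ref{clus}). Estimates (i) and (ii) also hold for equal weights, that is, for $\beta=0$.

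\emph{Estimate (iii).} Let $Q$ project on the lower group, with $\delta\to+\infty$. Up to exponentially small terms,
\[
1+\langle\sigma_z\rangle=2\,\Tr(\Pi_LQe^{-\beta H}Q\Pi_L)/\Tr\,e^{-\beta H}.
\]
By (\ref{tail}) this is $O(\delta^{-2})$, uniformly in a small complex neighbourhood of the parameters. The same argument applies to $1-\langle\sigma_z\rangle$ as $\delta\to-\infty$. The integral defining $S$ is therefore analytic in the parameters. At $t=0$ we have $\langle\sigma_z\rangle=-\tanh\beta(\delta-\delta_*)$ for some $\delta_*$, which gives $S=0$.

\section{Exact solution for two crossing doublets}

We derive Eq.~(\ref{K}), writing $\delta$ and $t$ for $\xi$ and $\tau$.

Estimate (i) with equal weights gives $W\leq Ct$. Estimate (ii), applied to $W=t\,W(X/t,Y/t,\mathbf 1)$, gives $W-4\pi t=O(1/t)$. Hence $K$ converges and, by (i), is continuous in $\mathbf a$ and $\mathbf b$. Exchanging the wells reverses $\mathbf g$. We may therefore assume
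\[
\kappa=\mathbf h\cdot\mathbf g>0,\qquad n=|\mathbf h\times\mathbf g|>0 .
\]

\emph{Poles.} The sum $\sum_j(1-v_j^2)$ is a rational function of $\delta$. It is bounded on the real axis and is $O(\delta^{-2})$ at infinity, so $W$ can be found from its residues. Introduce
\[
z=\delta/E,\qquad\mathbf k=\mathbf h+z\mathbf g,\qquad k^2=\mathbf k\cdot\mathbf k,\qquad\ell=\mathbf h\cdot\mathbf k,
\]
\[
\omega=z\ell+\mathbf g\cdot\mathbf k=\kappa z^2+(h^2+g^2)z+\kappa,\qquad
2y=t^2-E^2+\delta^2-h^2+g^2,\qquad q=y+\ell .
\]
The characteristic equation is
\begin{equation}
\tfrac14\det\big[(E-\delta-X)(E+\delta-Y)-t^2\big]=y^2-E^2k^2+n^2=0 .
\label{curve}
\end{equation}
The derivatives of this polynomial with respect to $E$ and $\delta$ are $-2Eq$ and $2E(zq-\omega)$. We can eliminate $E^2$ between (\ref{curve}) and the definition of $y$, using $\ell^2=h^2k^2-z^2n^2$ and $(\mathbf g\cdot\mathbf k)^2=g^2k^2-n^2$. This gives
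\begin{equation}
v=z-\frac{\omega}{q},\qquad t^2k^2=q^2-(zq-\omega)^2 .
\label{vq}
\end{equation}
At $E=0$ the $E$ derivative equals $-2\kappa\delta$, so no nonreal pole has $E=0$. The nonreal poles are thus the points with $q=0$, namely
\begin{equation}
t^2=\Theta(z)\equiv-\frac{\omega^2}{k^2},\qquad E^2=\frac{\ell^2+n^2}{k^2}.
\label{EP}
\end{equation}

\emph{Residues.} On the curve, $(1-v^2)\,d\delta=d\delta-v\,dE$, whose singular part is $\omega\,dE/q$. At $q=0$ we have $d\delta=0$, so $dE=-E\,dz/z$. Linearizing the second equation in (\ref{vq}) gives $-k^2\Theta'\,dz=2z\omega\,dq$. Except at the finitely many $t$ where $\Theta'=0$, the residue is therefore
\begin{equation}
-\frac{2E\Theta}{\Theta'}=-t\,E\,\frac{dz}{dt},
\label{res}
\end{equation}
where $z(t)$ is the position of the pole. The measure $dt/t$ thus turns each residue into the differential $-E\,dz$.

\emph{Paths of the poles.} The zeros $z_2<z_1$ of $\omega$ are real. The circle with diameter $[z_2,z_1]$ is
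\[
\kappa|z|^2+(h^2+g^2)\re z+\kappa=0 .
\]
It contains the zero $z_0=(-\kappa+in)/g^2$ of $k^2$ and the zero $z_*=(-h^2+in)/\kappa$ of $\ell^2+n^2$. Along its upper half the order is $z_1,z_0,z_*,z_2$.

Map this circle to $|s|=1$ by a real increasing affine map. Let $z_0$ and $z_*$ go to $e^{i\psi_0}$ and $e^{i\psi_*}$. At $s=e^{i\psi}$, $E^2$ is a positive multiple of $(\cos\psi-\cos\psi_*)/(\cos\psi-\cos\psi_0)$. Since $E^2$ is a rational function of degree two, it is negative only on the arc from $z_0$ to $z_*$ and on its mirror image. Off these arcs we define $E(z)$ by $\re E>0$.

The equation $\Theta(z)=t^2$ becomes
\[
(s^2-1)^2+\lambda(s^2-2s\cos\psi_0+1)=0,
\]
where $\lambda$ is a positive multiple of $t^2$. It has no real root. It has no root on the unit circle either, since there it reads $2\sin^2\psi=\lambda e^{-i\psi}(\cos\psi-\cos\psi_0)$. For large $\lambda$, two roots are near $\pm i\sqrt\lambda$. The other two are
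\[
e^{i\psi_0}\big[1-2ie^{i\psi_0}\sin\psi_0/\lambda+O(\lambda^{-2})\big]
\]
and its conjugate. Their modulus is $1+2\sin^2\psi_0/\lambda+O(\lambda^{-2})>1$.

By continuity, for every $t>0$ exactly two roots lie in the simply connected region $\mathcal D$ above the real axis and outside the circle. They leave $z_1$ and $z_2$ vertically at $t=0$. They end at $z_0$ and $\infty$, in either order.

Along these paths $\delta=zE(z)$ is never real, because real $\delta$ would make $E$ and $z$ real. For small $t$ it has positive imaginary part, because $dE^2/dz=-2n^2\omega/(k^2)^2$ vanishes at $z_1$ and $z_2$. The poles with $\im\delta>0$ are therefore $(z,E)$ and $(\bar z,-\bar E)$ for each of the two roots in $\mathcal D$. Equation (\ref{res}) gives
\begin{equation}
\frac{W}{t}=4\pi\,\im\sum_{z(t)\in\mathcal D}E(z)\,\frac{dz}{dt}.
\label{Wt}
\end{equation}

\emph{Integration.} Integrate (\ref{Wt}) from $0$ to a large $t_1$. Since $E$ is analytic in $\mathcal D$, only the end points matter, and we may join $z_1$ to $z_0$ and $z_2$ to the large root. The singularity at $z_0$ is integrable. With $x_0=\re z_0$, we have
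\[
\ell=\kappa(z-x_0)+h_\perp^2,\qquad k^2=g^2(z-x_0)^2+h_\perp^2,\qquad n=gh_\perp,\qquad\kappa=gh_\parallel .
\]

The large root has bounded real part and imaginary part $gt_1/\kappa+O(1/t_1)$. At infinity $E=\kappa/g+h_\perp^2/(gz)+O(z^{-2})$. Go from $z_2$ to the left along the real axis, where $E$ is real, and then clockwise along a large circle. The imaginary part of this integral is
\begin{equation}
t_1-\frac{\pi h_\perp^2}{2g}+o(1).
\label{part1}
\end{equation}

The other path can be moved across the arc from $z_1$ to $z_0$, which carries no cut. Take it along the real axis to $x_0$ and then vertically, with $z=x_0+i(h_\perp/g)\sin\varphi$. Its imaginary part is
\begin{equation}
\frac{h_\perp}{g}\int_0^{\pi/2}\re\sqrt{g^2+(h_\perp+ih_\parallel\sin\varphi)^2}\;d\varphi .
\label{part2}
\end{equation}
Adding (\ref{part1}) and (\ref{part2}), multiplying by $4\pi$ and subtracting $4\pi t_1$ gives Eq.~(\ref{K}).

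\end{document}
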